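\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\LR}{\operatorname{LR}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title[The Yuan scheme in arbitrary exponent]{The Yuan scheme of a purely inseparable ring extension of arbitrary exponent}
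\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Buey de Andr\'es, Sulca and Villamayor proved that the Yuan scheme, which parametrizes intermediate rings of a Galois extension of exponent one, is smooth with irreducible fibers. We define this scheme for purely inseparable ring extensions of any exponent, and we determine exactly when it is smooth and exactly when its geometric fibers are irreducible. The geometric fibers are always connected, and each Littlewood--Richardson tableau of a certain skew shape gives an irreducible component, whose dimension we compute. For a field extension, these components contain all the intermediate fields. We finally show that there can be other components, and that every singularity of a reduced punctual Hilbert scheme occurs on a reduced Yuan scheme.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $p$ is a fixed prime and every ring is a commutative $\mb{F}_p$-algebra.

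A ring extension $A\subset C$ is {\em Galois of exponent one} and {\em differential rank} $n$ if $C^p\subset A$ and, locally on $\Spec(A)$, the ring $C$ has a $p$-basis of $n$ elements over $A$. Yuan \cite{Yuan70} extended Jacobson's Galois theory to these extensions. Del Buey de Andr\'es, Sulca and Villamayor \cite{BSV} then constructed an $A$-scheme, the {\em Yuan scheme}, whose points are the intermediate rings over which $C$ is Galois of differential rank $r$. Their main result \cite[Theorem 4.12]{BSV} says that {\em the Yuan scheme is smooth over $A$, with irreducible fibers of dimension $(p^n-p^{n-r})(n-r)$}.

Our aim is to remove the restriction on the exponent. Set $C_j:=A[C^{p^j}]$. We call $A\subset C$ {\em purely inseparable of type} $\bn=(n_1,\ldots,n_e)$ if
\begin{enumerate}
\item $C_e=A$, and
\item $C_j\subset C_{j-1}$ is Galois of exponent one and differential rank $n_j$ for $1\le j\le e$.
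\end{enumerate}
These are the special algebras of Rasala \cite{Ras71} and Pauer \cite{Pauer78}, and they include all finite purely inseparable field extensions. Galois correspondences in arbitrary exponent have been obtained by Brantner and Waldron \cite{BW} for fields, by del Buey de Andr\'es and Sulca \cite{BS} for rings, and by Grabowski \cite{Gra} for fields and normal varieties. The paper \cite{BS} also studies towers of purely inseparable extensions. The paper \cite{Gra} studies the chains $B[C^{p^j}]$, under the name of power towers, and the problem of extending them. To our knowledge, the geometry of the corresponding parameter schemes has been described only in exponent one.

In Section \ref{sec: tableaux}, we attach a Littlewood--Richardson tableau to every intermediate field, and more generally to every intermediate ring that satisfies a projectivity condition. The construction imitates the one of Green and Klein for subgroups of a finite abelian $p$-group (see \cite{Klein68} and \cite[Ch.~II]{Mac}).

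In Section \ref{sec: Yuan}, we fix $\br=(r_1\ge\cdots\ge r_f>0)$ and introduce the Yuan scheme $\Y^{\br}_{C/A}$ of all intermediate rings $B$ such that $B\subset C$ is purely inseparable of type $\br$. It is flat and quasi-projective over $A$, and it is empty unless $r_j\le n_j$ for all $j$. Assume these inequalities and let $\Lambda:=\{j\le f: r_j<n_j\}$. Our main result (Theorem \ref{th: main}) is the following.
{\em
\begin{enumerate}[(i)]
\item The geometric fibers of $\Y^{\br}_{C/A}$ are connected. The Littlewood--Richardson tableaux $T$ of shape $(n_1,\ldots,n_f)/\br$ index distinct irreducible components, of the dimensions $d_T$ given in \eqref{eq: dT}.
\item The geometric fibers are irreducible if and only if $n_j$ is constant on $\Lambda$ or $r_j$ is constant on $\Lambda$.
\item $\Y^{\br}_{C/A}$ is smooth over $A$ if and only if $n_j=n_f$ for all $j\in\Lambda$. Its relative dimension is then
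\[
\sum_{j=1}^f (n_j-r_j)\,(p^{r_j}-1)\,p^{|\bn|-r_1-\cdots-r_j},\qquad |\bn|:=n_1+\cdots+n_e .
\]
\end{enumerate}
}
The theorem of \cite{BSV} is the case $e=f=1$. It extends to all $\br$ when $n_1=\cdots=n_e$, and to all $\bn$ when $f=1$. For a field extension $k\subset L$, the rational points of $\Y^{\br}_{L/k}$ are the intermediate fields over which $L$ has type $\br$, and all of them lie on the components in (i).

Part (i) has a linear model. The irreducible components of the variety of invariant subspaces of a nilpotent operator, with given type and cotype, are indexed by Littlewood--Richardson tableaux; see \cite{vL}. In Section \ref{sec: Hilb}, we show where this analogy ends. Already for $\br=(2,1)$ there can be further components, and {\em every singularity of a reduced punctual Hilbert scheme in characteristic $p$ occurs, up to smooth equivalence, on the reduced scheme of some $\Y^{(2,1)}_{C/k}$} (Theorem \ref{th: Hilb}). We do not list all the components, or compute the total dimension, in the reducible case.

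\subsection{Notation and conventions}
Projective modules are finitely generated, and a {\em subbundle} is a direct summand of a projective module. We identify a projective module $M$ with its total space, and write $F^*M$ for its base change along the Frobenius map. ``Galois'' always means Galois of exponent one. If $E$ and $G$ are subalgebras of an algebra, $EG$ is the subalgebra they generate.

When we discuss points with values in an $A$-algebra $R$, we keep writing $C$ and $C_j$ for $C\otimes_AR$ and $C_j\otimes_AR$. A morphism is {\em syntomic} if it is flat, locally of finite presentation, and its fibers are local complete intersections. Irreducible spaces and connected spaces are non-empty.

\section{Purely inseparable extensions and tableaux}\label{sec: tableaux}

In this section, we collect the facts that we need about Galois and purely inseparable extensions. We then define the tableau of an intermediate ring (Proposition \ref{prop: tableau}).

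\subsection{Preliminaries}

\begin{lemma}\label{lem: Galois}
Let $H\subset E\subset D$ be rings.
\begin{enumerate}[(i)]
\item If $D$ is projective over $E$, then $E$ is a direct summand of $D$. Hence, if $D$ is also projective over $H$, so is $E$.
\item If $H\subset D$ is Galois and $D$ is projective over $E$, then $H\subset E$ and $E\subset D$ are Galois.
\item If $H\subset E$ and $E\subset D$ are Galois and $D^p\subset H$, then $H\subset D$ is Galois. Locally, the union of two $p$-bases is a $p$-basis.
\item Let $E\subset D$ be finite with $D^p\subset E$. A family of elements generates $D$ over $E$ (resp.\ is a $p$-basis) if and only if its differentials generate (resp.\ form a basis of) $\Omega_{D/E}$. If $D$ is projective of rank $p^t$ over $E$, then at least $t$ generators are needed, and any $t$ generators form a $p$-basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is a theorem of Andr\'e \cite[Th\'eor\`eme 71]{Andre91}; see also \cite[Proposition 3.13]{BSV}. The last sentence of (iv) follows by counting monomials. For the rest, see \cite[Lemmas 4.4, 3.2, 3.5 and Proposition 3.6]{BSV}.
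\end{proof}

\begin{lemma}\label{lem: kernel}
Let $R$ be a local ring with residue field $k$, and let $\phi\colon M\to N$ be a map of finite free $R$-modules. Suppose that a submodule $L\subset\ker\phi$ maps onto $\ker(\phi\otimes k)$. Then $L=\ker\phi$, this module is a subbundle of $M$, and $\on{coker}\phi$ is free.
\end{lemma}

\begin{proof}
Write $M=M_1\oplus M_2$, where $M_1\subset L$ is spanned by lifts of a basis of $\ker(\phi\otimes k)$. The restriction of $\phi$ to $M_2$ is injective modulo the maximal ideal, so it is split injective.
\end{proof}

From now on, $A\neq0$ and $A\subset C$ is purely inseparable of type $\bn$. We set $n_j=0$ for $j>e$. The $p$-th powers of generators of $C_{j-1}$ over $C_j$ generate $C_j$ over $C_{j+1}$, so $\bn$ is a partition. The subalgebras $C_j$ are subbundles of $C$ and commute with base change.

We use the following structure theorem (\cite{Pauer78}; see also \cite[\S1]{BS}). For each prime $\mathfrak p\subset A$, there is a faithfully flat $A_{\mathfrak p}$-algebra $R$ such that
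\begin{equation}\label{eq: split}
C\otimes_AR\cong R[x_1,\ldots,x_{n_1}]/\langle x_i^{p^{\lambda_i}}:1\le i\le n_1\rangle,\qquad\text{where } n_j=\#\{i:\lambda_i\ge j\}.
\end{equation}
If $A$ is an algebraically closed field, one can take $R=A$.

\subsection{Littlewood--Richardson tableaux}

Let $\br=(r_1,\ldots,r_f)$ be a partition with $r_j\le n_j$. In the present section we allow it to have zero parts. We denote by $\LR(\bn,\br)$ the set of Littlewood--Richardson tableaux of shape $(n_1,\ldots,n_f)/\br$. Such a tableau fills the boxes $r_j+1,\ldots,n_j$ of row $j$, for $1\le j\le f$, with positive integers. The entries increase weakly along rows and strictly down columns. Moreover, for all $i\ge1$ and $j\ge0$, the entry $i+1$ occurs in the first $j+1$ rows at most as often as $i$ occurs in the first $j$ rows.

For $T\in\LR(\bn,\br)$, $i\ge0$ and $0\le j\le f$, set
\[
\ell_{ij}:=n_{j+1}+\cdots+n_e+\#\{\text{entries $>i$ in the first $j$ rows of $T$}\},\qquad \ell_{i,f+1}:=\ell_{if},
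\]
and consider the differences
\[
s_{ij}:=\ell_{ij}-\ell_{i+1,j},\qquad a_{ij}:=\ell_{i,j-1}-\ell_{ij}.
\]
For $j\le f$, the number $s_{ij}$ counts the entries $i+1$ in the first $j$ rows, and $a_{ij}-r_j$ counts the entries $\le i$ in row $j$. Thus $T\mapsto(\ell_{ij})$ is a bijection onto the set of integer arrays that have the boundary values
\[
\ell_{ij}=n_{j+1}+\cdots+n_e\quad (j\le\min(i,f)),\qquad a_{0j}=r_j\quad(j\le f),\qquad \ell_{i,f+1}=\ell_{if},
\]
and that satisfy
\begin{equation}\label{eq: hive}
s_{i,j-1}\le s_{ij},\qquad a_{i+1,j+1}\le a_{ij},\qquad s_{i+1,j+1}\le s_{ij}\qquad(i\ge0,\ 1\le j\le f).
\end{equation}
Indeed, the first inequality says that the multiplicities of the entries are non-negative, the second that the columns increase strictly, and the third is the last condition in the definition. These are the rhombus inequalities for hives \cite{KT}.

\subsection{The tableau of an intermediate ring}

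Fix $f\ge1$ and a subalgebra $B$ with $C_f\subset B\subset C$. Set
\[
B_{ij}:=C_j[B^{p^i}]\quad(i\ge0,\ 0\le j\le f),\qquad B_{i,f+1}:=B_{if}.
\]
Then $B_{0j}=B[C^{p^j}]$, $B_{0f}=B$, and $B_{ij}=C_j$ when $j\le\min(i,f)$.

We call the pairs $(i,j)$ with $0\le i<j\le f$ the {\em steps}. They are ordered by decreasing $i$ and, for fixed $i$, by increasing $j$. At the step $(i,j)$ we always use the names
\begin{equation}\label{eq: names}
\begin{aligned}
D&=B_{i,j-1},& E&=B_{ij},& G&=B_{i+1,j-1},\\
D'&=B_{i+1,j},& E'&=B_{i+1,j+1},& G'&=B_{i+2,j},& D''&=B_{i+2,j+1}.
\end{aligned}
\end{equation}
A prime thus stands for the operation $H\mapsto C_f[H^p]$. If $j<f$, the rings $D',E',G'$ are the rings $D,E,G$ of the earlier step $(i+1,j+1)$. If $j=f$, then $E'=D'$. We have
\begin{equation}\label{eq: square}
D'\subset E\subset D,\qquad EG=D,\qquad C_f[E^p]=E'.
\end{equation}

\begin{definition}
The subalgebra $B$ is {\em admissible} if $C$ is projective over every $B_{ij}$.
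\end{definition}

If $A$ and $C$ are fields, every $B$ is admissible.

\begin{proposition}\label{prop: tableau}
Suppose that $A$ is local and $B$ is admissible. Then, at each step, the extensions in $D'\subset E\subset D$ and $D'\subset G\subset D$ are Galois, and so is $D'\subset D$. In particular, $B\subset C$ is purely inseparable of some type $\br=(r_1,\ldots,r_f)$. There is a unique $T\in\LR(\bn,\br)$ such that $\rk_AB_{ij}=p^{\ell_{ij}}$ for all $i,j$.
\end{proposition}

\begin{proof}
We argue by induction on the steps, and we show at the same time that $E'\subset E$ is Galois. The extension $D'\subset D$ is Galois, because it is either $C_{i+1}\subset C_i$ or the extension $E'\subset E$ of the preceding step. By Lemma \ref{lem: Galois}.(i) and (ii), the four extensions through $E$ and $G$ are Galois. The extension $E'\subset D'$ is either trivial or Galois by the step $(i+1,j+1)$. Since $E^p\subset E'$, Lemma \ref{lem: Galois}.(iii) shows that $E'\subset E$ is Galois.

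We may therefore write $\rk_AB_{ij}=p^{\ell_{ij}}$. The boundary values are the required ones, and \eqref{eq: hive} is clear for $i\ge j$. At a step, $s_{ij}$ and $a_{ij}$ are the differential ranks of $D'\subset E$ and $E\subset D$. Generators of $E$ over $D'$ generate $D$ over $G$, and their $p$-th powers generate $E'$ over $D''$. Likewise, the $p$-th powers of generators of $D$ over $E$ generate $D'$ over $E'$. This proves \eqref{eq: hive}.
\end{proof}

\begin{corollary}
There is a tower of finite purely inseparable field extensions $k\subset K\subset L$ in which $k\subset K$, $K\subset L$ and $k\subset L$ have types $\bs$, $\br$ and $\bn$ if and only if the Littlewood--Richardson coefficient $c^{\bn}_{\br\bs}$ is not zero.
\end{corollary}

\begin{proof}
Given a tower, take $f=e$. The tableau of $K$ has weight $(s_{0e},s_{1e},\ldots)=\bs$. Conversely, if $c^{\bn}_{\br\bs}\neq0$, then by \cite{Klein68} there are lattices $\Gamma_2\subset\Gamma_1\subset\Gamma_0$ such that $\Gamma_1/\Gamma_2$, $\Gamma_0/\Gamma_1$ and $\Gamma_0/\Gamma_2$ are finite abelian $p$-groups whose types are the conjugates of $\bs$, $\br$ and $\bn$. Take the fraction fields of the group rings $\mb{F}_p[\Gamma_i]$.
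\end{proof}

\begin{example}
Let $k$ be a field of odd characteristic and $C=k[x,y,w]/\langle x^{p^3},y^{p^2},w^p\rangle$. Let $B=k[u,v]$, where $u=w+x^p+y^2$ and $v=y^p$. By counting dimensions,
\[
B\cong k[u,v]/\langle u^{p^2},v^p\rangle,\qquad C\cong B[x,y]/\langle x^{p^2}-u^p+v^2,\ y^p-v\rangle .
\]
So $k\subset B$ and $B\subset C$ are both purely inseparable of type $(2,1)$. However, $B_{12}=k[x^{p^2},v^2]$ has dimension $p(p+1)/2$, so $B$ is not admissible. In fact $B[C^p]$ is not projective over $k[(B[C^p])^p]=B_{12}$. This gives a negative answer to the question, raised in the introduction of \cite{BS}, whether the extensions $A\subset B[C^{p^j}]$ in a purely inseparable tower are always $\mc F$-extensions.
\end{example}

\section{The Yuan scheme in arbitrary exponent}\label{sec: Yuan}

In this section $\br=(r_1,\ldots,r_f)$ is a partition with $r_f>0$. We first represent the Yuan functor. We then construct a stratum for each tableau, prove that the strata give irreducible components, and deduce the main theorem.

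\begin{definition}
The {\em Yuan functor of type $\br$} assigns to an $A$-algebra $R$ the set $\Y^{\br}_{C/A}(R)$ of all $R$-subalgebras $B\subset C\otimes_AR$ such that $B\subset C\otimes_AR$ is purely inseparable of type $\br$.
\end{definition}

We recall from \cite[Theorem 4.8]{BSV} that the subalgebras over which $C$ is projective of rank $q$ form a quasi-compact locally closed subscheme $\mc G^q$ of a Grassmannian of the $A$-module $C$.

\begin{proposition}\label{prop: representable}
$\Y^{\br}_{C/A}$ is represented by a flat quasi-projective $A$-scheme of finite presentation. It is empty unless $r_j\le n_j$ for all $j$.
\end{proposition}

\begin{proof}
Set $B_j=B[C^{p^j}]$ and $q_j=p^{r_1+\cdots+r_j}$. By Lemma \ref{lem: Galois}, the map $B\mapsto(B_1,\ldots,B_f)$ identifies $\Y^{\br}_{C/A}$ with the subfunctor of $\prod_j\mc G^{q_j}$ defined, with $B_0=C$, by
\[
B_{j-1}^p\subset B_j\subset B_{j-1},\qquad B_jC_{j-1}=B_{j-1},\qquad {\textstyle\bigwedge^{r_j+1}}\,\Omega_{B_{j-1}/B_j}=0\qquad(1\le j\le f).
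\]
The inclusions say that the bundle maps $F^*B_{j-1}\to C/B_j$ and $B_j\to C/B_{j-1}$ vanish, so they are closed conditions. The remaining conditions say that certain finitely presented modules vanish, so they define a quasi-compact open subscheme.

The formation of the Yuan scheme commutes with base change, and the algebra in \eqref{eq: split} comes from $\mb{F}_p$. Flatness follows by descent. Finally, $B_jC_{j-1}=B_{j-1}$ implies $r_j\le n_j$.
\end{proof}

We assume from now on that $r_j\le n_j$ for all $j$, and we write $\Y:=\Y^{\br}_{C/A}$.

\subsection{The stratum of a tableau}

For $T\in\LR(\bn,\br)$, let $\Y_T\subset\Y$ be the subfunctor of those $B$ such that $C$ is projective of rank $p^{|\bn|-\ell_{ij}}$ over $B_{ij}$ for all $i,j$. It is a locally closed subscheme. Indeed, $B_{ij}$ is the image of a bundle map $C_j\otimes (F^i)^*B\to C$, and we ask that this image be a subbundle of a given rank and that it lie in the appropriate $\mc G^q$. The subschemes $\Y_T$ are pairwise disjoint. By Proposition \ref{prop: tableau}, every admissible point of $\Y$ with values in a local ring belongs to one of them.

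Set $\Delta_{ij}:=p^{\ell_{i,j-1}}-p^{\ell_{ij}}$, so that $\Delta_{i,f+1}=0$, and define
\begin{equation}\label{eq: dT}
d_T:=\sum_{0\le i<j\le f}s_{ij}\,(\Delta_{ij}-\Delta_{i+1,j+1}),\qquad \tau_T:=\sum_{j=1}^f s_{0j}\,\Delta_{0j}.
\end{equation}

\begin{theorem}\label{th: strata}
The scheme $\Y_T$ is syntomic over $A$. Its geometric fibers are irreducible of dimension $d_T$, and their tangent spaces at closed points have dimension $\tau_T$. It is smooth over $A$ if and only if
\begin{equation}\label{eq: smooth T}
s_{ij}=s_{i+1,j+1}\qquad\text{for all } 0\le i<j<f.
\end{equation}
If \eqref{eq: smooth T} fails, the geometric fibers are nowhere reduced.
\end{theorem}

\begin{proof}
We choose the rings $B_{ij}$ one at a time. A {\em partial array} consists of the fixed entries $B_{ij}=C_j$ for $j\le\min(i,f)$ and of subalgebras $B_{ij}\subset C$ for the steps in an initial segment, with the convention $B_{i,f+1}=B_{if}$. We require that $C$ be projective of rank $p^{|\bn|-\ell_{ij}}$ over $B_{ij}$, and that \eqref{eq: square} hold at each of these steps, with the names \eqref{eq: names}. The partial arrays form a locally closed subscheme of a product of schemes $\mc G^q$. The first paragraph of the proof of Proposition \ref{prop: tableau} applies to them without change.

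Given a complete array, put $B=B_{0f}$. The last equality in \eqref{eq: square} gives $B_{if}=C_f[B^{p^i}]$. The equality $EG=D$ then gives $B_{ij}=B_{if}C_j$, by descending induction on $i+j$. So the scheme of complete arrays is $\Y_T$.

Fix a step $(i,j)$ and put $s=s_{ij}$. Let $\mc S$ and $\mc S^+$ be the schemes of partial arrays before and after this step. All the rings in \eqref{eq: names} except $E$ are vector bundles on $\mc S$. We claim that {\em $\mc S^+\to\mc S$ is syntomic, with geometrically irreducible fibers of dimension $s(\Delta_{ij}-\Delta_{i+1,j+1})$}.

Consider the closed subscheme
\[
\mc K:=\{y\in D: y^p\in E'\}
\]
of the total space of $D$. Since $D\supset C_{f-1}$, the $p$-th power map $F^*D\to D'$ is surjective. Hence $\mc K$ is the inverse image of a subbundle of $F^*D$ under the relative Frobenius morphism $D\to F^*D$, which is a syntomic universal homeomorphism. It follows that $\mc K\to\mc S$ is syntomic, with geometrically irreducible fibers of dimension $\rk D-\rk D'+\rk E'$.

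Let $\mc U\subset\mc K^s$ be the open subscheme of the tuples $y=(y_1,\ldots,y_s)$ such that
\begin{enumerate}[(U1)]
\item the $dy_l$ generate $\Omega_{D/G}$,
\item the $dy_l$ are locally part of a basis of $\Omega_{D/D'}$, and
\item the $d(y_l^p)$ generate $\Omega_{E'/D''}$.
\end{enumerate}
By Lemma \ref{lem: Galois}, if $y\in\mc U$, then $E:=D'[y]$ extends the partial array. Conversely, if $E$ extends the partial array, then every $p$-basis of $E$ over $D'$ lies in $\mc U$. So $y\mapsto D'[y]$ identifies $\mc U$ with the scheme of $p$-bases of $E$ over $D'$, which is open in the vector bundle $E^s$ on $\mc S^+$. Thus $\mc U\to\mc S^+$ is smooth and surjective, of relative dimension $s\cdot\rk E$. Being syntomic is local on the source for the smooth topology. The claim will therefore follow once we show that the geometric fibers of $\mc U\to\mc S$ are not empty.

So we work over an algebraically closed field $k$. Then $\pi\colon D\to D'$, $y\mapsto y^p$, is a surjective ring homomorphism, and $K:=\mc K(k)=\pi^{-1}(E')$ is a $k$-subalgebra of $D$ containing $D'$ and $\ker\pi$. As $K^s$ is irreducible, it is enough to satisfy each of the three conditions separately. Each one uses one of the inequalities \eqref{eq: hive}.
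\begin{itemize}
\item We have $\pi(KG)=E'G'=D'$, so $KG=D$. Hence $dK$ generates $\Omega_{D/G}$, which is free of rank $s_{i,j-1}\le s$. This gives (U1).
\item The space $\Omega_{D/D'}\otimes k$ has dimension $s+a_{ij}$. Its quotient by the span of $dK$ is $\Omega_{D/K}\otimes k$. Since $\ker\pi\subset K$, this quotient has the same dimension as $\Omega_{D'/E'}\otimes k$, namely $a_{i+1,j+1}\le a_{ij}$. This gives (U2).
\item We have $\pi(K)=E'$, and $\Omega_{E'/D''}$ is free of rank $s_{i+1,j+1}\le s$. This gives (U3).
\end{itemize}
The claim is proved. An open map with irreducible fibers onto an irreducible space has irreducible source. By composing all the steps, we see that $\Y_T$ is syntomic over $A$ with geometrically irreducible fibers of dimension $d_T$.

We now compute the tangent spaces over an algebraically closed field $k$. Over the dual numbers we have $(y_0+\epsilon y_1)^p=y_0^p$, so a first order deformation of $B$ leaves all $B_{ij}$ with $i\ge1$ constant. We may therefore fix these entries and consider only the steps $(0,j)$. At such a step $E'$ is constant, and the same identity shows that $\mc K$ has the same tangent spaces as the total space of $D$. Hence the step increases the dimension of the tangent space by $s_{0j}(\rk D-\rk E)=s_{0j}\Delta_{0j}$. The total is $\tau_T$.

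Finally,
\[
\tau_T-d_T=\sum_{0\le i<j<f}(s_{ij}-s_{i+1,j+1})\,\Delta_{i+1,j+1}.
\]
Here $s_{ij}\ge s_{i+1,j+1}$, and $\Delta_{i+1,j+1}>0$ because $a_{i+1,j+1}\ge r_{j+1}>0$. So the geometric fibers are smooth if \eqref{eq: smooth T} holds. Otherwise they have no smooth point, and hence no non-empty reduced open subscheme.
\end{proof}

\subsection{The strata give irreducible components}

In this subsection $A=k$ is an algebraically closed field. At each step, a bar denotes reduction modulo the maximal ideal of $D'$. Thus $\bar E$ and $\bar G$ are subalgebras of $\bar D=D/\m_{D'}D$. We first show that a suitable point of $\Y_T$ has the smallest possible intersections $E\cap G$.

\begin{lemma}\label{lem: transversal}
There is a point of $\Y_T(k)$ such that, at each step, either $G=D$ or $\bar E\cap\bar G=k$.
\end{lemma}

\begin{proof}
We choose the entries in order, with the notation of the proof of Theorem \ref{th: strata}. If $G=D$, any choice will do. Suppose that $G\ne D$, so that $s\ge1$. For $E=D'[y]$, the condition $\bar E\cap\bar G=k$ reads
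\begin{enumerate}
\item[(*)] {\em the non-constant monomials in $y$ with exponents $<p$ are linearly independent in $\bar D/\bar G$.}
\end{enumerate}
This is an open condition on the irreducible space $K^s$. So it suffices to find at least $s$ elements of the image $\bar K$ of $K$ in $\bar D$ that satisfy (*). All $p$-bases below are chosen in the maximal ideal, where every element has $p$-th power zero.

If $j=f$, then $\bar K=\bar D$. If $j<f$, we describe $\bar K$ in coordinates. Let $P=D'/\m_{D''}D'$, and let $P_E,P_G\subset P$ be the images of $E',G'$. We have $P_EP_G=P$, and $P_E\ne P$ because $a_{i+1,j+1}\ge r_{j+1}>0$. Since $\pi(D')=D''$, the map $\pi$ induces a surjection $\bar\pi\colon\bar D\to P$ with $\bar\pi(\bar G)=P_G$ and $\bar K=\bar\pi^{-1}(P_E)$. We twist the $k$-structure of $P$ so that $\bar\pi$ is linear. Take a $p$-basis of $P$ that extends one of $P_G$, and lift it to $\bar D$, lifting the members of $P_G$ to $\bar G$. This gives a section of $\bar\pi$. Now add elements of $\ker\bar\pi$, first to obtain a $p$-basis of $\bar G$ and then to obtain one of $\bar D$. We arrive at
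\[
\bar D=P[w_1,\ldots,w_b]/\langle w_1^p,\ldots,w_b^p\rangle,\qquad \bar G=P_G[w_1,\ldots,w_{b'}],\qquad \bar K=P_E+\langle w_1,\ldots,w_b\rangle .
\]
Since $a_{i+1,j+1}\le a_{ij}$, a $p$-basis of $P_E$ together with $w_1,\ldots,w_b$ has at least $s$ elements.

{\em Case 1: $j=f$, or $j<f$ and $P_G=P$.} There is a $p$-basis of $\bar D$ with distinct members $v,x,t_1,\ldots,t_{s-1}$ such that the elements of $\bar G$ do not involve $v$, the $t_l$ lie in $\bar K$, and $v\bar D\subset\bar K$. If $j=f$, this holds because $\bar G\neq\bar D$ and $\bar D$ has differential rank $s+a_{if}>s$. If $j<f$, we have $b'<b$. We then take $v=w_b$, choose a $p$-basis of $P$ that extends one of $P_E$, and take $x$ among its members outside $P_E$.

Choose $c_1,\ldots,c_{s-1}\in k$ linearly independent over $\mb{F}_p$, and put
\[
y_l=t_l+c_l\,vx\,(1+t_l)\quad(l<s),\qquad y_s=v.
\]
Let $H$ be a polynomial with exponents $<p$ such that $H(y)\in\bar G$. By setting $x=0$, we see that $H$ does not involve its last variable. The coefficient of $vx$ in $H(y)$ is then $\sum_lc_l(1+t_l)\,\partial H/\partial t_l$, and it must vanish. This operator acts on the basis elements $\prod_l(1+t_l)^{\alpha_l}$, $0\le\alpha_l<p$, by the scalars $\sum_lc_l\alpha_l$. Hence $H$ is constant, and (*) holds.

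{\em Case 2: $j<f$ and $P_G\neq P$.} By the choice made at the step $(i+1,j+1)$, we have $P_E\cap P_G=k$. Choose a $P_G$-derivation $\partial$ of $P$ and $v\in P$ with $\partial v=1$. Since $P_EP_G=P\ne P_E$, some $x\in\m_{P_G}$ is part of a $p$-basis of $P$ over $P_E$. Then $h\mapsto xh$ is injective on $P_E$. Hence so is $h\mapsto\partial h+cxh$, for all $c\in k$ outside a finite set $\Sigma$.

Let $u(c)=\sum_{l<p}(cxv)^l/l!$. Since $x^p=0$, we have $u(c)u(c')=u(c+c')$ and $\partial u(c)=cx\,u(c)$. Therefore $\partial(hu(c))=(\partial h+cxh)\,u(c)$, and so
\[
u(c)P_E\cap P_G=0\qquad\text{for } c\notin\Sigma .
\]
Choose $c_1,\ldots,c_b\in k$ such that $c\cdot\alpha:=\sum_lc_l\alpha_l\notin\Sigma$ for all non-zero $\alpha\in\{0,\ldots,p-1\}^b$. Let $y$ consist of a $p$-basis of $P_E$ and the elements $u(c_l)w_l$. Its monomials form a basis of $\bigoplus_\alpha u(c\cdot\alpha)P_E\,w^\alpha$. This space meets $\bigoplus_\alpha P_G\,w^\alpha$, which contains $\bar G$, only in $k$. So (*) holds.
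\end{proof}

\begin{proposition}\label{prop: component}
$\Y_T$ contains a non-empty open subscheme of $\Y$. In particular, its closure is an irreducible component of $\Y$.
\end{proposition}

\begin{proof}
Let $B$ be the point given by Lemma \ref{lem: transversal}, let $R$ be the local ring of $\Y$ at $B$, and let $\tilde B\subset C\otimes_kR$ be the universal subalgebra. Each $\tilde B_{ij}$ maps onto $B_{ij}$. We claim that each $\tilde B_{ij}$ is a subbundle. This is true for $i=0$ and for $i\ge j$. We now run through the pairs $0\le i<j\le f$ by increasing $i$ and then by increasing $j$. So we may assume that $\tilde D,\tilde E,\tilde G$ are subbundles, and we must show that $\tilde D'$ is one.

Suppose that $\bar E\cap\bar G=k$. The map of free $D'$-modules $E/D'\to D/G$ is injective modulo $\m_{D'}$, hence injective. So $E\cap G=D'$, and we apply Lemma \ref{lem: kernel} to $\tilde D'\subset\ker(\tilde E\to\tilde D/\tilde G)$.

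Suppose instead that $G=D$. Then the first $j-1$ rows of $T$ contain no entry $i+1$, and hence no larger entry. So $D=C_{j-1}$. By comparing ranks we get $\tilde D=C_{j-1}\otimes R$, and therefore $\tilde D'=C_j\otimes R$. This proves the claim.

By Nakayama's Lemma, a basis of $C$ over $B_{ij}$ is now a basis of $C\otimes R$ over $\tilde B_{ij}$. Thus $\tilde B\in\Y_T(R)$, which means that the immersion $\Y_T\to\Y$ is an isomorphism near $B$.
\end{proof}

\subsection{Geometric properties of the Yuan scheme}

Two more facts are needed for the main theorem.

\begin{proposition}\label{prop: connected}
The geometric fibers of $\Y$ are connected.
\end{proposition}

\begin{proof}
We may assume that $A=k$ is algebraically closed and that $C$ has the form \eqref{eq: split}. We grade $C$ by total degree and denote its maximal ideal by $\m$. Let $V$ be the space of linear forms, and let $W_j=\{v\in V:v^{p^{j-1}}=0\}$, which has codimension $n_j$. Let $\Phi$ be the variety of flags
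\[
V_1\subset\cdots\subset V_f\subset V_{f+1}=V,\qquad W_j\subset V_j,\quad \on{codim}V_j=r_j\quad(j\le f).
\]
By choosing $V_f,V_{f-1},\ldots$ in turn, we see that $\Phi$ is a tower of Grassmann bundles. So it is smooth and irreducible. To a flag we attach the subalgebra
\[
B(V_\bullet)=k[v^{p^{i-1}}: v\in V_i,\ 1\le i\le f+1].
\]
In a basis of $V$ adapted to both $V_\bullet$ and $W_\bullet$, it has the form $k[x_1^{p^{\nu_1}},x_2^{p^{\nu_2}},\ldots]$ with $\nu_l\le\lambda_l$ and $\#\{l:\nu_l\ge j\}=r_j$. So it is a point of $\Y$. The spaces $B(V_\bullet)C_j$ are the images of bundle maps of constant rank on $\Phi$, and we obtain a morphism $\Phi\to\Y$. We will join any $B\in\Y(k)$ to its image.

Put $B_j=BC_j$, and let $V_j$ be the kernel of the surjective semilinear map
\[
V\to\Omega_{B_{j-1}/B_j}\otimes k,\qquad v\mapsto d(v^{p^{j-1}}).
\]
Thus $v\in V_j$ means that $v^{p^{j-1}}\in\m_{B_j}+\m_{B_{j-1}}^2$. By taking $p$-th powers we get $V_j\subset V_{j+1}$, and so $V_\bullet\in\Phi$.

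Let $v\in V_i$. We show by induction on $j$ that $B_j$ contains an element congruent to $v^{p^{i-1}}$ modulo $\m^{p^{i-1}+1}$. For $j<i$ we take $v^{p^{i-1}}$ itself. Let $j\ge i$, and let $b\in B_{j-1}$ be the element already found. Choose a $p$-basis $z$ of $B_{j-1}$ over $B_j$ that consists of $p^{j-1}$-th powers of linear forms, and write $b=\sum_\alpha b_\alpha z^\alpha$ with $b_\alpha\in B_j$. If $j>i$, then $b-b_0\in\m^{p^{j-1}}\subset\m^{p^{i-1}+1}$. If $j=i$, then $b_\alpha\in\m$ for $|\alpha|=1$, by the definition of $V_i$, and again $b-b_0\in\m^{p^{i-1}+1}$. So we can take $b_0$.

It follows that the algebra of lowest degree forms of $B_j$ contains $B(V_\bullet)C_j$. The two have the same dimension, so they are equal. This algebra is the limit of $B_j$ in the Grassmannian under the automorphisms $x_l\mapsto tx_l$, as $t\to0$. We obtain a morphism $\mb{A}^1\to\Y$ that joins $B$ to $B(V_\bullet)$.
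\end{proof}

Recall that $\Lambda=\{j\le f:r_j<n_j\}$ is the set of non-empty rows of our skew shape.

\begin{lemma}\label{lem: all admissible}
Suppose that $n_j$ is constant on $\Lambda$ or that $r_j$ is constant on $\Lambda$. Then every point $B$ of $\Y$ with values in a local ring is admissible.
\end{lemma}

\begin{proof}
Under either hypothesis $\Lambda$ is an interval $\{g+1,\ldots,h\}$, possibly empty. For $j\le g$, a comparison of ranks gives $B_{0j}=C_j$, and hence $B_{ij}=C_j$ for all $i$. After replacing $C$ by $C_g$, we may assume that $g=0$. We first prove that $C_i$, and hence $C$, is projective over $B_{ij}$ for $i\le j\le h$.

Suppose that $n_1=\cdots=n_h$. Regard $C_j$ as a $C_{j-i}$-algebra through the $p^i$-th power map. Then
\[
C\otimes_{C_{j-i}}C_j\to C_i,\qquad c\otimes a\mapsto c^{p^i}a,
\]
is a surjection of projective $C_j$-modules of the same rank, so it is an isomorphism. It identifies $B_{ij}\subset C_i$ with a base change of the projective extension $B_{0,j-i}\subset C$.

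Suppose that $r_1=\cdots=r_h$. Let $z$ be a $p$-basis of $C$ over $B_{01}$. By iterating $C=B[C^p,z]$, we get $C=B_{0h}[z]$. As $z_l^{p^h}\in C_h$, a comparison of ranks shows that the monomials $z^\alpha$ with $0\le\alpha_l<p^h$ form a basis of $C$ over $B_{0h}$. It follows that $B_{ij}=B_{ih}[z^{p^j}]$, and that this ring is free over $B_{ih}$ on those $z^\alpha$ whose exponents are divisible by $p^j$. In particular, $C_i=B_{ii}$ is free over $B_{ij}$.

Finally, let $j>h$, so that $r_j=n_j$. A $p$-basis of $C_{j-1}$ over $C_j$ generates $B_{i,j-1}$ over $B_{ij}$ for every $i$. For $i=0$ it is a $p$-basis, by Lemma \ref{lem: Galois}.(iv). So its monomials are linearly independent over $B_{ij}\subset B_{0j}$, and $B_{i,j-1}$ is free over $B_{ij}$. We conclude by induction on $j$.
\end{proof}

\begin{theorem}\label{th: main}
Let $A\subset C$ be a purely inseparable extension of type $\bn$, with $A\ne0$. Let $\br=(r_1\ge\cdots\ge r_f>0)$ satisfy $r_j\le n_j$ for all $j$, and let $\Lambda=\{j\le f:r_j<n_j\}$.
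\begin{enumerate}[(i)]
\item Every geometric fiber of $\Y^{\br}_{C/A}$ is connected. In such a fiber, the closures of the strata $\Y_T$, $T\in\LR(\bn,\br)$, are distinct irreducible components, of dimensions $d_T$.
\item The geometric fibers are irreducible if and only if $n_j$ is constant on $\Lambda$ or $r_j$ is constant on $\Lambda$. In that case there is only one tableau $T$, and $\Y^{\br}_{C/A}=\Y_T$ is syntomic over $A$ of relative dimension $d_T$. It is then irreducible if $\Spec(A)$ is.
\item $\Y^{\br}_{C/A}$ is smooth over $A$ if and only if $n_j=n_f$ for all $j\in\Lambda$. In that case its geometric fibers are irreducible of dimension
\[
\sum_{j=1}^f(n_j-r_j)\,(p^{r_j}-1)\,p^{|\bn|-r_1-\cdots-r_j}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{th: strata} and Propositions \ref{prop: component} and \ref{prop: connected}. The components are distinct because the strata are disjoint.

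For (ii) we use the following result \cite{vW}: a skew Schur function is a single Schur function if and only if its shape is a translate of a partition diagram or of a partition diagram rotated by $180^\circ$. By the Littlewood--Richardson rule, this says that $\LR(\bn,\br)$ has exactly one element if and only if $r_j$ or $n_j$ is constant on $\Lambda$. If there are several tableaux, the geometric fibers are reducible by (i). If there is only one tableau $T$, then $\Y_T$ and $\Y$ have the same points in every local ring, by Lemma \ref{lem: all admissible} and Proposition \ref{prop: tableau}. So $\Y=\Y_T$ and Theorem \ref{th: strata} applies. The last assertion holds because $\Y\to\Spec(A)$ is open with irreducible fibers.

For (iii), note that \eqref{eq: smooth T} has the following meaning: for each $j<f$, row $j+1$ of $T$ is obtained from row $j$ by adding $1$ to each entry and then inserting some entries equal to $1$.

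Suppose that $\Y$ is smooth. Its geometric fibers are connected, hence irreducible. By (ii) we have $\Y=\Y_T$, and $T$ satisfies \eqref{eq: smooth T}. So the row lengths $n_j-r_j$ are non-decreasing, and in particular $f\in\Lambda$ unless $\Lambda$ is empty. If $r_j$ is constant on $\Lambda$, it also follows that $n_j$ is constant there. So in both cases of (ii) we have $n_j=n_f$ on $\Lambda$.

Conversely, suppose that $n_j=n_f$ on $\Lambda$. Then $\Y=\Y_T$ by (ii), and every column of the shape ends in row $f$. The only tableau $T$ fills each column with $1,2,3,\ldots$ from the top. It satisfies \eqref{eq: smooth T}, and $s_{0j}=n_j-r_j$. So $\Y$ is smooth of relative dimension $\tau_T$, which is the stated sum.
\end{proof}

\begin{example}
Let $k$ be algebraically closed. For $C=k[x,w]/\langle x^{p^2},w^p\rangle$ and $\br=(1,1)$, the Yuan scheme is irreducible of dimension $p^3-2p+1$. Its tangent spaces have dimension $p^3-p$, so it is nowhere reduced.

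For $C=k[x,z,w]/\langle x^{p^2},z^{p^2},w^p\rangle$ and $\br=(2,1)$, the shape $(3,2)/(2,1)$ has two tableaux. They give a generically smooth component of dimension $p^5-p^2$ and a generically non-reduced component of dimension $p^5+p^3-3p^2+1$.
\end{example}

\section{Singularities of the Yuan scheme}\label{sec: Hilb}

In this section $k$ is an algebraically closed field and $\br=(2,1)$. We show that the Yuan scheme can be as complicated as a punctual Hilbert scheme; for pathologies of Hilbert schemes of points see \cite{Iar72} and \cite{Jel20}. Following Vakil \cite{Vakil06}, we call two pointed schemes {\em smoothly equivalent} if they are joined by a chain of smooth pointed morphisms, in either direction. This relation is preserved on passing to the reduced schemes.

\subsection{A family of intermediate rings}

Fix $m\ge1$ and $e\ge2$. For an integer $b$ to be chosen below, let
\[
S=k[y_1,\ldots,y_m]/\langle y_1^{p^e},\ldots,y_m^{p^e}\rangle,\qquad
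C=S[x,z,w_1,\ldots,w_b]/\langle x^{p^2},z^{p^2},w_1^p,\ldots,w_b^p\rangle .
\]
Put $X=x^p$, $Z=z^p$ and
\[
Q=k[S^p]\cong k[Y_1,\ldots,Y_m]/\langle Y_1^{p^{e-1}},\ldots,Y_m^{p^{e-1}}\rangle ,
\]
so that $C_1=Q[X,Z]$, with $X^p=Z^p=0$. Let $\mc H$ be the Hilbert scheme of ideals of colength $\rho$ in $Q$. If $p^{e-1}\ge\rho$, then $\mc H_{\rm red}$ is the reduced punctual Hilbert scheme of $\rho$ points at the origin of $\mb{A}^m$. As before, we omit $\otimes R$ when we discuss $R$-points. All monomials below have exponents $<p$.

Since $Q$ is Gorenstein, we have $\on{Hom}_{Q\otimes R}(-,Q\otimes R)\cong\on{Hom}_R(-,R)$. Consequently, for $J\in\mc H(R)$, the ideal $N=\on{ann}(J)$ is a subbundle of rank $\rho$ with $\on{ann}(N)=J$. Every ideal that is a subbundle of rank $\rho$ arises in this way. Moreover, every $Q$-linear map from $N$ to a finite free $Q$-module extends to $Q$.

For $c\in ZC_1$, put $\Xi=X+c$ and
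\[
M(J,c):=Q\oplus N\Xi\oplus N\Xi^2\oplus\cdots\oplus N\Xi^{p-1}\subset C_1 .
\]
This is a subalgebra and a subbundle. It depends only on $J$ and on the class of $c$ modulo $JZC_1$, and it determines both. These subalgebras are therefore parametrized by the total space $\mc M$ of the vector bundle $ZC_1/JZC_1$ on $\mc H$.

\begin{lemma}\label{lem: construction}
Let $M=M(J,c)$. Let $v=(v_1,\ldots,v_b)$ be such that $v_l^p\in M$ for all $l$ and $(y,x,z,v)$ is a $p$-basis of $C$ over $C_1$. Put $P=C_1[y,v]$. Let $u\in\Xi+JP$ be such that the monomials in $u,Z,v$ form an $S$-basis of $P$. Then $B=S[u,v]$ is a point of $\Y^{(2,1)}_{C/k}$, with $BC_1=P$ and $M\subset B$.
\end{lemma}

\begin{proof}
For $h\in N$ we have $h\Xi^i=hu^i$, so $M\subset\sum_{i<p}Su^i$. Also $P^p\subset Q[v^p]\subset M$. Hence the monomials in $u,v$ form an $S$-basis of $B$, and $Z$ is a $p$-basis of $P=BC_1$ over $B$. Finally, $(x,z)$ is a $p$-basis of $C$ over $P$.
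\end{proof}

We now choose a base point. Let $J_0=\langle\gamma_1,\ldots,\gamma_g\rangle\in\mc H(k)$, $N_0=\on{ann}(J_0)$ and $M_0=M(J_0,0)$. Take $b=g+\dim M_0$, and choose $h_{g+1},\ldots,h_b\in S[x]$ whose $p$-th powers form a basis of $M_0$. Put
\[
v^0_l=w_l\quad(l\le g),\qquad v^0_l=w_l+h_l\quad(l>g),\qquad u^0=X-Z\sum_{l\le g}\gamma_lw_l .
\]
These elements satisfy the hypotheses of Lemma \ref{lem: construction}. So $B^0=S[u^0,v^0]$ is a point of the closed subscheme $\Y'\subset\Y^{(2,1)}_{C/k}$ of the subalgebras that contain $S$.

\begin{lemma}\label{lem: normal form}
On a neighborhood of $B^0$ in $\Y'$, the map $C_1\to C/B$ has locally free cokernel, and $B\mapsto B\cap C_1$ is a morphism to $\mc M$ that sends $B^0$ to $M_0$.
\end{lemma}

\begin{proof}
It is enough to treat the universal subalgebra $B$ over the local ring $R$ of $\Y'$ at $B^0$. Put $P=BC_1$, and lift $v^0$ to $v\in B^b$. By Nakayama's Lemma, the monomials $\mu$ in $y,v$ form a basis of $P$ over $C_1$, and $Z$ is a $p$-basis of $P$ over $B$. So $B$ is the kernel of the $B$-derivation $\partial$ of $P$ with $\partial Z=1$. Write $\partial X=\sum_\mu\xi_\mu\mu$ with $\xi_\mu\in C_1$, and let $I\subset C_1$ be the ideal generated by the $\xi_\mu$ with $\mu\ne1$. For $H\in C_1$ we have $\partial H=H_Z+H_X\,\partial X$, where the subscripts denote partial derivatives. Hence
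\[
M:=B\cap C_1=\{H\in C_1: H_Z+\xi_1H_X=0,\ IH_X=0\}.
\]
At the closed point we have $\xi_1=0$ and $I=J_0C_1$, so $B^0\cap C_1=M_0$. The elements $v_l^p$ lie in $M$ and their reductions span $M_0$. By Lemma \ref{lem: kernel}, $M$ is a subbundle that lifts $M_0$, and the cokernel of $C_1\to C/B$ is free. It remains to show that $M\in\mc M(R)$.

The substitution $Z=0$ maps $M$ isomorphically onto a subbundle $M^\circ\subset Q[X]$, since it is injective on $M_0$. Let $\mathfrak a\subset Q[X]$ be the annihilator of the image of $I$. This ideal contains the module $M^\circ_X$ of derivatives of elements of $M^\circ$. So its image at the closed point is an ideal that contains $N_0$, and is therefore all of $N_0[X]$. By Lemma \ref{lem: kernel}, $\mathfrak a$ is a subbundle that lifts $N_0[X]$.

Next, the ideal $N:=\{h\in Q:hX^{p-1}\in\mathfrak a\}$ contains the constant terms of the elements of $\mathfrak a$. By the same lemma, it is a subbundle that lifts $N_0$. Nakayama's Lemma gives
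\[
\mathfrak a=M^\circ_X+NX^{p-1}.
\]
A derivative has no term in $X^{p-1}$, so the coefficient of $X^{p-1}$ in any element of $\mathfrak a$ lies in $N$. On multiplying by powers of $X$, we see that all the coefficients lie in $N$. Hence $M^\circ\subset Q\oplus\bigoplus_{0<i<p}NX^i$, and equality holds because the ranks agree.

For $h\in N$, let $hX+\psi(h)$ be the element of $M$ that lies over $hX$. The map $\psi\colon N\to ZC_1$ is $Q$-linear, so $\psi(h)=hc$ for some $c\in ZC_1$. With $\Xi=X+c$, we have $N\,\partial\Xi=0$, and so $N\Xi^i\subset B$ for all $i$. Thus $M$ contains $M(\on{ann}N,c)$, and the two have the same rank.
\end{proof}

\subsection{Comparison with the Hilbert scheme}

\begin{theorem}\label{th: Hilb}
For every closed point $J\in\mc H$, there are an integer $b$ and a closed point $B^0$ of $\Y=\Y^{(2,1)}_{C/k}$ such that $(\Y_{\rm red},B^0)$ is smoothly equivalent to $(\mc H_{\rm red},J)$. In particular, every singularity of a reduced punctual Hilbert scheme of an affine space over $k$ occurs on a reduced Yuan scheme.
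\end{theorem}

\begin{proof}
The schemes $\mc H$ and $\mc M$ and the affine space $C_1$ are defined over $\mb{F}_p$. Let $F$ denote their Frobenius endomorphisms over $k$, which raise the coordinates to the $p$-th power. These maps are finite and bijective. We take the base point $B^0$ attached to $J_0=F(J)$, and we pass from $\Y$ to $\mc H$ in three stages.

We first pass from $\Y$ to $\Y'$. For any $y'\in(\m_C\otimes R)^m$ we have $(y_l')^{p^e}=0$. So there is an endomorphism $\sigma_{y'}$ of $C$ that sends $y$ to $y'$ and fixes $x,z,w$. Let $\Gamma$ be the open subset of the affine space of such tuples $y'$ on which $\sigma_{y'}$ is invertible. The map $(y',B)\mapsto(y',\sigma_{y'}B)$ identifies $\Gamma\times\Y'$ with an open subscheme of the vector bundle $(B\cap\m_C)^{\oplus m}$ on $\Y$. Hence $(\Y,B^0)$ and $(\Y',B^0)$ are smoothly equivalent.

We next pass from $\Y'$ to
\[
\mc W:=\{(M,v)\in\mc M\times C^b: v_l^p\in M\text{ for all } l\}.
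\]
Over the neighborhood in Lemma \ref{lem: normal form}, write $B\cap C_1=M(J_B,c)$ and $P=BC_1$. Consider the triples $(B,v,u)$ with $v\in B^b$ and $u\in B\cap(\Xi+J_BP)$. Write $\Xi=\sum_{i<p}\Xi_iZ^i$ with $\Xi_i\in B$. Since $\on{ann}(J_B)\,\Xi\subset B$ and $B$ is projective over $Q$, we have $\Xi_i\in J_BB$ for $i>0$. So $u$ ranges over $\Xi_0+J_BB$, and the triples form an affine bundle over that neighborhood.

On the other side, consider the triples $(M,v,u)$ with $(M,v)\in\mc W$ near $(M_0,v^0)$ and $u\in\Xi+J_MC_1[y,v]$, where $M=M(J_M,c)$. They form an affine bundle over an open subscheme of $\mc W$. By Lemmas \ref{lem: construction} and \ref{lem: normal form}, the maps
\[
(B,v,u)\mapsto(B\cap C_1,v,u),\qquad (M,v,u)\mapsto(S[u,v],v,u)
\]
are defined near $(B^0,v^0,u^0)$ and $(M_0,v^0,u^0)$. They are inverse to each other, because $S[u,v]\subset B$ and $M\subset S[u,v]\cap C_1$ are inclusions of subbundles of the same rank. So $(\Y',B^0)$ is smoothly equivalent to $(\mc W,(M_0,v^0))$.

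We finally pass to reduced schemes. Let $\theta\colon C\to C_1$ be the surjective $k$-algebra homomorphism that raises each variable to the $p$-th power, so that $v_l^p=F(\theta(v_l))$. The pairs $(M,v)$ with $\theta(v_l)\in M$ for all $l$ form a vector bundle $\mc V$ on $\mc M$. The morphism
\[
\mc V\to\mc W,\qquad(M,v)\mapsto(F(M),v),
\]
is finite and bijective. The point $(M_0,v^0)$ lies in the open subscheme of $\mc W$ where the $v_l^p$ span $M$. Its inverse image is the open subscheme of $\mc V$ where the $\theta(v_l)$ span $M$. There $v$ determines $M$, so our morphism is a finite monomorphism, and hence a closed immersion. Being surjective, it induces an isomorphism between the reductions of these two open subschemes. Since $\mc V\to\mc M\to\mc H$ is smooth and sends the point over $(M_0,v^0)$ to $J$, the proof is complete.
\end{proof}

\begin{remark}
Suppose that $0<\rho<\dim Q$. For every closed point $B$ of $\Y'$ near $B^0$, the ring $B_{12}=k[(BC_1)^p]$ equals $B\cap C_1$, because it contains the $v_l^p$. Its dimension $\dim Q+(p-1)\rho$ is not a power of $p$, so $B$ is not admissible. By the first stage of the above proof, the same holds on a neighborhood of $B^0$ in $\Y$. Hence no irreducible component through $B^0$ comes from a tableau. This happens already for $e=2$.
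\end{remark}

\begin{thebibliography}{99}

\bibitem{Andre91} M.~Andr\'e, Homologie de Frobenius, {\em Math. Ann.} 290 (1991), 129--181.

\bibitem{BW} L.~Brantner and J.~Waldron, Purely inseparable Galois theory I: The fundamental theorem, arXiv:2010.15707.

\bibitem{BS} C.~del Buey de Andr\'es and D.~Sulca, Purely inseparable ring extensions, arXiv:2407.01056.

\bibitem{BSV} C.~del Buey de Andr\'es, D.~Sulca and O.~E.~Villamayor, Differentiably simple rings and ring extensions defined by $p$-basis, arXiv preprint, November 2022.

\bibitem{Gra} P.~Grabowski, Power towers: purely inseparable Galois theory and foliations in positive characteristic, arXiv:2510.06058.

\bibitem{Iar72} A.~Iarrobino, Reducibility of the families of $0$-dimensional schemes on a variety, {\em Invent. Math.} 15 (1972), 72--77.

\bibitem{Jel20} J.~Jelisiejew, Pathologies on the Hilbert scheme of points, {\em Invent. Math.} 220 (2020), 581--610.

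\bibitem{Klein68} T.~Klein, The multiplication of Schur-functions and extensions of $p$-modules, {\em J. London Math. Soc.} 43 (1968), 280--284.

\bibitem{KT} A.~Knutson and T.~Tao, The honeycomb model of $\mathrm{GL}_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture, {\em J. Amer. Math. Soc.} 12 (1999), 1055--1090.

\bibitem{Mac} I.~G.~Macdonald, {\em Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Pauer78} F.~Pauer, Spezielle Algebren und transitive Operationen, {\em Math. Z.} 160 (1978), 103--134.

\bibitem{Ras71} R.~Rasala, Inseparable splitting theory, {\em Trans. Amer. Math. Soc.} 162 (1971), 411--448.

\bibitem{Vakil06} R.~Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, {\em Invent. Math.} 164 (2006), 569--590.

\bibitem{vL} M.~A.~A.~van Leeuwen, Flag varieties and interpretations of Young tableau algorithms, {\em J. Algebra} 224 (2000), 397--426.

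\bibitem{vW} S.~van Willigenburg, Equality of Schur and skew Schur functions, {\em Ann. Comb.} 9 (2005), 355--362.

\bibitem{Yuan70} S.~Yuan, Inseparable Galois theory of exponent one, {\em Trans. Amer. Math. Soc.} 149 (1970), 163--170.

\end{thebibliography}

\end{document}
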